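\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\rest}{{\restriction}}
\newcommand{\pkt}{\mathcal{P}_\kappa\theta}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
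\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\mem}{mem}

\title[Strongly compact cardinals and HOD]{Strongly compact cardinals without measurable cardinals in HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A supercompact cardinal implies that $\HOD$ has measurable cardinals, while a proper class of measurable cardinals does not. We decide the case of strong compactness. Relative to an inaccessible limit of supercompact cardinals, it is consistent that there is a proper class of strongly compact cardinals and that neither $\HOD$ nor the mantle has a measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{cfh}, Cheng, Friedman and Hamkins showed that large cardinals can lose their large cardinal properties in $\HOD$. They asked to what extent the existence of large cardinals in $V$ implies the existence of large cardinals in $\HOD$ \cite[Question 1]{cfh}. A basic test is whether $\HOD$ must have a measurable cardinal, and here the following is known.
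\begin{enumerate}
\item A proper class of measurable cardinals does not imply that $\HOD$ has a measurable cardinal \cite[Section 3]{cfh}.
\item A supercompact cardinal does imply it. This follows from theorems of Goldberg \cite{goldberg}, which we recall in Section 5.
\end{enumerate}
Strong compactness lies between the two, and it is remarked in \cite{cfh} that the method used there does not apply to it. There is some reason to expect the answer to be as in (2). Goldberg proved that one strongly compact cardinal $\kappa$ already yields a form of Woodin's $\HOD$ dichotomy: either all sufficiently large regular cardinals are measurable in $\HOD$, or $\HOD$ has the $\kappa$-cover property. Moreover, the large cardinals $\kappa$ of \cite{cfh} that fail to be large in $\HOD$ are obtained by a forcing at $\kappa$ itself, and in the models with supercompact cardinals many smaller cardinals remain measurable in $\HOD$.

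We show that the answer is as in (1), even for a proper class of strongly compact cardinals. Starting from an inaccessible limit of supercompact cardinals, we build a model with a proper class of strongly compact cardinals in which $\HOD$ has no measurable cardinal. The mantle of this model has none either. The result is sharp in two directions: by (2), ``strongly compact'' cannot be replaced by ``supercompact'', and by a theorem of Gitik and Hamkins, ``measurable'' cannot be replaced by ``weakly compact''. As a by-product, the measurable and the strongly compact cardinals of the model coincide. For finitely many cardinals, such a coincidence was obtained by Kimchi and Magidor (see \cite{apter-cummings}).

We hide measurability from $\HOD$ by Kunen's method \cite{kunen}, as is done in \cite{cfh} and \cite{gop}. That is, we add a non-reflecting stationary set, make it ordinal definable, and then destroy its stationarity by a homogeneous forcing. The difficulty is to preserve strong compactness. To lift a $\theta$-supercompactness embedding with critical point $\kappa$, one needs generic filters which destroy the measurability of every measurable cardinal in $[\kappa,\theta]$, and these cannot exist in the final model. Magidor's argument (see \cite{apter-cummings} and \cite[Section 22]{cummings}) composes the embedding with one ultrapower for each of these cardinals, and so deals with finitely many of them. We deal with all those above $\kappa$ at once, by forcing with a \emph{reduced power} of the required poset. This adds no generic filter for the poset itself. It does add a generic filter for its image under a normal ultrapower \emph{of the final model}, and that is enough for strong compactness. The device is related to Woodin's idea of forcing over $V$ with the image of a poset under a normal ultrapower (see \cite[Section 25]{cummings}). To keep the larger cardinals strongly compact, we apply it to an iteration with restricted memory, a kind of iteration that goes back to Shelah \cite{shelah}.

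Section 2 collects the facts about forcing that we need. Section 3 introduces reduced powers and the posets to which we apply them. The main theorem is stated and proved in Section 4, and Section 5 contains some consequences and open questions.

\section{Preliminaries}

Our notation for forcing follows \cite{cummings}. Forcing notions are preorders with a largest element, $q\leq p$ means that $q$ is stronger, and two conditions are \emph{equivalent} if each extends the other. The terms \emph{$\lambda$-closed} and \emph{$\lambda$-directed closed} refer to families of size less than $\lambda$. In the usual game on a poset, players Odd and Even build a descending sequence, with Even moving at limit stages. The poset is \emph{$\alpha$-strategically closed} if Even has a strategy for moving at all her stages below $\alpha$. A set of ordinals is \emph{Easton} if it is bounded below every inaccessible cardinal. We write $\alpha^*$ for the least inaccessible cardinal above $\alpha$.

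A \emph{projection} is an order preserving map $\pi:\bP\to\bQ$ with $\pi(1)=1$ such that whenever $q\leq\pi(p)$, there is $p'\leq p$ with $\pi(p')\leq q$. If there is one, we call $\bQ$ a projection of $\bP$. For a $\bP$-name $\dot\bQ$, the \emph{term forcing} $T(\dot\bQ)$ consists of the names for conditions of $\dot\bQ$, with $\dot q'\leq\dot q$ iff $\Vdash_\bP\dot q'\leq\dot q$. The identity is a projection of $\bP\times T(\dot\bQ)$ to $\bP*\dot\bQ$, and $T(\dot\bQ)$ has whatever closure or strategic closure $\dot\bQ$ is forced to have. See \cite[Section 22]{cummings} for this, and \cite{cummings} for the next three facts.

\begin{prop}[Easton]\label{easton}
Suppose $|\bL|\leq\gamma$ and $\bT$ is $(\gamma+1)$-strategically closed. Then every $\gamma$-sequence of ordinals added by $\bL\times\bT$ lies in the extension by $\bL$.
\end{prop}

\begin{prop}\label{diag}
Suppose ${}^\kappa M\subseteq M$ and $\bT$ is $\kappa^+$-strategically closed in the inner model $M$. If $M$ has at most $\kappa^+$ dense open subsets of $\bT$, as counted in $V$, then $V$ contains an $M$-generic filter on $\bT$.
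\end{prop}

\begin{prop}\label{transfer}
Suppose $i:V\to M$ is the ultrapower by a normal measure on $\kappa$, and $\bP$ adds no $\kappa$-sequences of ordinals. If $G\subseteq\bP$ is generic, then $i``G$ generates an $M$-generic filter $i(G)$, and the lift $i:V[G]\to M[i(G)]$ is the ultrapower by a normal measure of $V[G]$.
\end{prop}

\begin{prop}[Hamkins \cite{hamkins}]\label{gap}
Suppose $G$ is generic for $\Add(\omega,1)*\dot\bQ$, where $\dot\bQ$ is forced to be countably closed. If $X\in V[G]$ is a subset of $V$ and $X\cap a\in V$ for every $a$ which is countable in $V$, then $X\in V$.
\end{prop}

In this situation, suppose that $U$ is a measure on $\beta$ in a transitive model of ZFC which lies between $V_{\beta+\omega}$ and $V[G]$. On any countable family of sets from $V$, $U$ agrees with a principal ultrafilter. Hence $U\cap V\in V$, and $\beta$ is measurable in $V$.

A poset is \emph{cone homogeneous} if any two conditions have extensions below which the poset is isomorphic. A set of ordinals which is definable from ground model parameters in a cone homogeneous extension belongs to the ground model (see \cite{dobrinen-friedman}). The \emph{mantle} is the intersection of all inner models of ZFC of which $V$ is a set generic extension \cite{geology}. It is a model of ZFC by a theorem of Usuba \cite{usuba}.

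A set $S\subseteq\alpha$ is \emph{non-reflecting} if $S\cap\eta$ is non-stationary in $\eta$ for all $\eta<\alpha$ of uncountable cofinality. This property persists to outer models, whereas stationarity persists to inner models containing $S$. A measurable cardinal has no non-reflecting stationary subset.

Let $\rho<\alpha$ be regular and uncountable, with $\alpha^{<\alpha}=\alpha$. A condition in $\bS(\alpha,\rho)$ is a function $s:\xi\to2$, with $\xi<\alpha$, such that $s^{-1}(1)$ consists of ordinals of cofinality $\rho$ and is non-stationary in every $\eta\leq\xi$ of uncountable cofinality. The order is end-extension, and the generic object is a non-reflecting set $S\subseteq\alpha$. The poset $\bC(S)$ consists of the closed bounded subsets of $\alpha\setminus S$, ordered by end-extension. Finally, $\bD(\alpha,\rho)$ consists of the trivial pair and the pairs $(s,c)$ such that $s\in\bS(\alpha,\rho)$, $c$ is closed, $\dom(s)=\max(c)+1$ and $s$ vanishes on $c$.

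\begin{prop}\label{nr}
\begin{enumerate}
\item $\bS(\alpha,\rho)$ has size $\alpha$, and it is $\rho$-directed closed and $\alpha$-strategically closed.
\item $\bC(S)$ is $\rho$-directed closed and cone homogeneous.
\item $\bD(\alpha,\rho)$ is $\alpha$-directed closed and dense in $\bS(\alpha,\rho)*\bC(\dot S)$.
\item $\bS(\alpha,\rho)$ is a projection of the tree ${}^{<\alpha}\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
The closure and density statements are standard; see \cite{cummings}. The cones of $\bC(S)$ below two conditions with the same maximum are isomorphic. For (4), enumerate the extensions of each condition in type $\alpha$, allowing repetitions. Read $\sigma\in{}^{<\alpha}\alpha$ as a list of moves for Odd against a winning strategy for Even, and send $\sigma$ to Even's last move.
\end{proof}

We need $S$ to stay stationary when it is added alongside other forcing.

\begin{lemma}\label{stat}
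Suppose $|\bL|\leq\rho$, $\bT$ is $(\rho+1)$-strategically closed, $\bX$ is a projection of $\bL\times\bT$, and $\bX_0$ is a projection of $\bX$. Suppose $\bX_0$ forces that $\rho<\alpha$ are regular, and let $\dot\bS$ name $\bS(\alpha,\rho)$ as computed in the extension by $\bX_0$. Then $\bX*\dot\bS$ forces that $\dot S$ meets every club in $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\bX=\bL\times\bT$. Fix a name $\dot C$ for a club and a condition $(l_0,t_0,\dot s_0)$, where $\dot s_0$ is an $\bX_0$-name. We play the game of length $\rho+1$ on $\bT\times T(\dot\bS)$ below $(t_0,\dot s_0)$, where the term forcing consists of $\bX_0$-names and Even uses a winning strategy. Label the odd stages with elements of $\bL$, each occurring cofinally often. At a stage with label $l$ and previous move $(t,\dot s)$, choose $l'\leq l$ and $(t',\dot s')\leq(t,\dot s)$ such that
\[
(l',t',\dot s')\Vdash\dot C\cap[\dom\dot s,\dom\dot s')\neq\emptyset,
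\]
and such that $\dot s'$ is forced to extend $\dot s$ properly. Odd plays $(t',\dot s')$.

Let $t^*$ be the first coordinate of Even's last move, and let $\dot s_\rho$ name the union of the second coordinates played before stage $\rho$. In the extension by $\bX_0$, this union is a condition whose domain $\delta$ has cofinality $\rho$. So $\dot s_\rho{}^\frown1$ names a condition. The conditions $l'$ chosen after any given stage are dense in $\bL$. Hence $(l_0,t^*,\dot s_\rho{}^\frown1)$ forces that $\delta$ is a limit point of $\dot C$ and belongs to $\dot S$.
\end{proof}

\section{Reduced powers}

\begin{defn}
Let $\kappa$ be regular and let $\bB$ be a poset. The \emph{reduced power} $\bB^\kappa/\bd$ consists of all functions $f:\kappa\to\bB$, where $f'\leq f$ iff $f'(x)\leq f(x)$ for all sufficiently large $x<\kappa$. A filter $A\subseteq\bB^\kappa/\bd$ is \emph{pointwise generic} if for every sequence $\langle E_x\mid x<\kappa\rangle$ of dense open subsets of $\bB$, there is $f\in A$ with $f(x)\in E_x$ for all $x<\kappa$.
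\end{defn}

The point of the definition is that a pointwise generic filter can belong to the same universe as the dense sets which it is required to meet. We use it through the following criterion. A \emph{fine $V$-measure} on $\pkt$ is a fine ultrafilter on the algebra of those subsets of $(\pkt)^V$ which lie in $V$, closed under intersections of sequences in $V$ of length less than $\kappa$.

\begin{prop}\label{criterion}
Let $i:V\to M$ be the ultrapower by a normal measure on $\kappa$, and let $\theta\geq\kappa$. Suppose that:
\begin{enumerate}
\item $\bB$ adds no $\kappa$-sequences of ordinals, and there is a pointwise generic filter on $\bB^\kappa/\bd$;
\item $|\bS|\leq\kappa$, and there is an $M$-generic filter on $i(\bS)$;
\item $\bB\times\bS$ forces that there is a fine $V$-measure on $\pkt$.
\end{enumerate}
Then $\kappa$ is $\theta$-strongly compact.
\end{prop}

\begin{proof}
Let $A$ and $s$ be the filters in (1) and (2). If $f'\leq f$, then $i(f')(\kappa)\leq i(f)(\kappa)$. So $\{i(f)(\kappa)\mid f\in A\}$ generates a filter $H\subseteq i(\bB)$. Every dense open subset of $i(\bB)$ in $M$ is represented by a $\kappa$-sequence of dense open subsets of $\bB$, and so $H$ is $M$-generic. Since $M[H]$ has no new subsets of $i(\bS)$, the filter $s$ is $M[H]$-generic.

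By (3) and elementarity, $M[H][s]$ contains a fine $M$-measure $\mathcal U$ on $i(\pkt)$. As $M[H][s]\subseteq V$, the set $\{X\subseteq\pkt\mid i(X)\in\mathcal U\}$ belongs to $V$, and it is a fine $\kappa$-complete ultrafilter.
\end{proof}

For the rest of the article, we assume that GCH holds in $V$ and that $\Theta$ is the least inaccessible cardinal such that $V_\Theta$ has a proper class of supercompact cardinals. Let $K$ be the set of cardinals which are supercompact in $V_\Theta$. No inaccessible cardinal below $\Theta$ is a limit of $K$, and for $\kappa\in K$ the supercompact cardinals of $V_\kappa$ are the members of $K\cap\kappa$. So if $e:V\to M$ has critical point $\kappa\in K$, then
\begin{equation}\label{eK}
e(K)\cap e(\kappa)=K\cap\kappa=\{\beta\mid M_{e(\kappa)}\models\beta\text{ is supercompact}\}.
\end{equation}

We now define the posets whose reduced powers we will use. Fix $\nu\in K$ and work in an extension of $V$ by a forcing of size at most $\nu$. The \emph{coordinates} are the Mahlo cardinals in $(\nu,\Theta)$, and the \emph{memory} of a coordinate $\alpha$ is
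\[
\mem(\alpha)=\{\beta<\alpha\mid\beta\text{ is a coordinate and is not supercompact in }V_\alpha\}.
\]
A set $u$ of coordinates is \emph{closed} if $\mem(\alpha)\subseteq u$ for all $\alpha\in u$. Initial segments and the sets $\mem(\alpha)$ are closed. Note that no member of $K$ belongs to any memory.

\begin{defn}
We define $\bB_\nu\rest u$ for closed sets $u$ by recursion. A condition is a function $p$ on $u$, with Easton support, such that each $p(\alpha)$ is a $\bB_\nu\rest\mem(\alpha)$-name for an element of ${}^{<\alpha}\alpha$. We put $q\leq p$ iff
\[
q\rest\mem(\alpha)\Vdash q(\alpha)\supseteq p(\alpha)\quad\text{for all }\alpha\in u.
\]
Taking $u$ to be the set of all coordinates gives $\bB_\nu$. The poset $\bR_\nu$ is defined in the same way, except that for $\alpha\in K$ the entry $p(\alpha)$ names a condition in $\bS(\alpha,\nu^*)$, as computed in the extension by $\bB_\nu\rest\mem(\alpha)$. Finally, $\bA_\nu=(\bB_\nu)^\nu/\bd$.
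\end{defn}

We use nice names of least possible rank and identify names which are forced to be equal. A superscript ${\leq}\gamma$ on any of these posets means that only the coordinates $\alpha\leq\gamma$ are used. We write $q\leq_0p$ if each $q(\alpha)$ is forced by the trivial condition to extend $p(\alpha)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Restriction to a closed set is a projection. If $\alpha$ is a coordinate and $u\subseteq\alpha$ is closed, then $\bB_\nu\rest u$ is $\alpha$-c.c. If $\gamma$ is inaccessible, then $|\bB_\nu^{\leq\gamma}|\leq\gamma$.
\item If $q\leq p$, then $q$ is equivalent to some $q'\leq_0p$. The conditions with support above a cardinal $\gamma$ are $\gamma^+$-closed under $\leq_0$.
\item $\bB_\nu$ and $\bR_\nu$ are $\nu^*$-directed closed, and $\bA_\nu$ is $\nu$-directed closed. The same holds for their restrictions to the coordinates ${\leq}\gamma$.
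\item $\bR_\nu$ is a projection of $\bB_\nu$.
\item $\bA_\nu$ is cone homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q\leq p\rest u$, then $q$ together with the entries of $p$ outside $u$ extends $p$. The chain condition follows from the usual $\Delta$-system argument for Easton supports at a Mahlo cardinal. The bound on the size follows by counting nice names.

(2) Let $q'(\alpha)$ name $q(\alpha)$ if that extends $p(\alpha)$, and $p(\alpha)$ otherwise. By induction on the coordinates, $q'$ is equivalent to $q$. For the closure, take names for unions.

(3) Given a directed family of size less than $\nu^*$, let $r(\alpha)$ name the union of its $\alpha$-th entries if that is a condition, and the trivial condition otherwise. By induction, $r\rest\mem(\alpha)$ forces these entries to be directed, so $r$ is a lower bound. A directed subset of $\bA_\nu$ of size less than $\nu$ is directed at every sufficiently large $x<\nu$, and we take a lower bound at each such $x$.

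(4) Apply a name for the projection of \ref{nr}(4) at each coordinate in $K$. Since these coordinates belong to no memory, this is a projection.

(5) Given $p,q\in\bB_\nu$, we define by recursion an automorphism $\pi$ which commutes with restriction to closed sets. Suppose $\pi$ is defined below $\alpha$, so that it acts on $\bB_\nu\rest\mem(\alpha)$-names. Let $\dot\sigma_\alpha$ be such a name for an automorphism of the tree ${}^{<\alpha}\alpha$ which takes $\pi(p(\alpha))$ to a node comparable with $q(\alpha)$. Let $\pi(r)(\alpha)$ name $\dot\sigma_\alpha(\pi(r(\alpha)))$. The entrywise union of $\pi(p)$ and $q$ is then a common extension. Doing this separately for each $x<\nu$, we obtain an automorphism of $\bA_\nu$ which makes any two given conditions compatible.
\end{proof}

The memories were chosen to make the next lemma true. Its proof uses that, by \eqref{eK}, the members of $K$ in $[\kappa,\gamma]$ do enter the memories in the image of the poset.

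\begin{lemma}\label{master}
Let $\nu<\kappa$ be in $K$ and let $\gamma\in[\kappa,\Theta)$ be inaccessible. Suppose $e:V\to M$ has critical point $\kappa$, $e(\kappa)>\gamma$ and ${}^\gamma M\subseteq M$. Lift $e$ to the small extension in which $\bB=\bB_\nu^{\leq\gamma}$ is defined. Then $e(\bB)^{\leq\gamma}=\bB$, and there is $t\in e(\bB)$ with support above $\gamma$ such that $p\cup t\leq e(p)$ for all $p\in\bB$.
\end{lemma}

\begin{proof}
The first assertion holds because $V_{\gamma+1}\subseteq M$. In what follows, memories are computed in $M$. Let $u$ be the set of coordinates of $\bB$ which are not in $K\cap\kappa$. By \eqref{eK}, every coordinate $\alpha\geq e(\kappa)$ of $e(\bB)$ satisfies
\[
\mem(\alpha)\cap(\gamma+1)=u\qquad\text{and}\qquad\mem(\alpha)\cup\{\alpha\}\subseteq e(u).
\]
For $p\in\bB$, the condition $e(p)$ agrees with $p$ below $\kappa$ and is trivial on $[\kappa,e(\kappa))$. Since $|\bB|\leq\gamma$, the map $e\rest\bB$ lies in the target model, and
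\[
\Sigma=\bigcup_{p\in\bB}\supp(e(p))\setminus\kappa
\]
is an Easton subset of $[e(\kappa),e(\gamma)]$ there.

For $\alpha\in\Sigma$, let $\dot H$ name the restriction to $u$ of the generic filter for $e(\bB)\rest\mem(\alpha)$. Let $t(\alpha)$ name $\bigcup\{e(q)(\alpha)\mid q\in\dot H\}$ if this belongs to ${}^{<\alpha}\alpha$, and $\emptyset$ otherwise. Outside $\Sigma$, let $t$ be trivial.

We check by induction on $\alpha$, for all $p\in\bB$ at once, that $p\cup t$ extends $e(p)$ at $\alpha$. Only $\alpha\in\Sigma$ needs attention. Let $H^*$ be generic for $e(\bB)\rest\mem(\alpha)$ below $(p\cup t)\rest\mem(\alpha)$, and let $H$ be its restriction to $u$. If $q\in H$, then $(q\cup t)\rest\mem(\alpha)\in H^*$. By the induction hypothesis, $e(q)\rest\mem(\alpha)\in H^*$. So whenever $q'\leq q$ are in $H$, the value of $e(q')(\alpha)$ extends that of $e(q)(\alpha)$. These values therefore form a directed family of size at most $\gamma<\alpha$. Its union belongs to ${}^{<\alpha}\alpha$ and extends the value of $e(p\rest u)(\alpha)=e(p)(\alpha)$.
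\end{proof}

\section{The measurable cardinals of HOD}

Our main result is the following.

\begin{thm}\label{main}
Suppose GCH holds and $\Theta$ is the least inaccessible cardinal such that $V_\Theta$ has a proper class $K$ of supercompact cardinals. There is a forcing extension $V[G]$ in which $\Theta$ is inaccessible and $N=V[G]_\Theta$ satisfies:
\begin{enumerate}
\item neither $\HOD$ nor the mantle has a measurable cardinal;
\item every $\kappa\in K$ is strongly compact, and there are no other measurable cardinals.
\end{enumerate}
\end{thm}

The standard forcing of GCH preserves inaccessible and supercompact cardinals \cite{menas}, so we obtain:

\begin{cor}
If an inaccessible limit of supercompact cardinals is consistent, then so is a proper class of strongly compact cardinals with no measurable cardinal in $\HOD$ or in the mantle.
\end{cor}

\subsection{The forcing}

The forcing has two parts. The first is an iteration $\bW$ whose extension will be the $\HOD$ of the final model. The second is a homogeneous product.

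For $\alpha<\Theta$, let $\rho_\alpha=(\sup(K\cap\alpha))^*$. If $\alpha$ is Mahlo, then $\rho_\alpha<\alpha$. By Laver's theorem \cite{laver}, applied on each interval $(\sup(K\cap\kappa),\kappa)$, there is $\ell:\Theta\to V_\Theta$ with the following property. For $\kappa\in K$ we have $\ell``\kappa\subseteq V_\kappa$, and whenever $\gamma\in(\kappa,\Theta)$ is inaccessible and $z\in V_\gamma$, there is a $\gamma$-supercompactness embedding $j$ with critical point $\kappa$ and $j(\ell)(\kappa)=z$.

We define an Easton support iteration $\bW=\langle\bW_\alpha,\dot\bQ_\alpha\mid\alpha<\Theta\rangle$. Its generic filter will be denoted by $g$, and $g_\alpha$ is the restriction to $\bW_\alpha$. Call $\alpha$ \emph{active} if it is Mahlo and $\dot\bQ_\beta\in V_\alpha$ for all $\beta<\alpha$. For active $\alpha$, let $\bS_\alpha$ and $\bD_\alpha$ be $\bS(\alpha,\rho_\alpha)$ and $\bD(\alpha,\rho_\alpha)$ as computed in $V[g_\alpha]$. Every $\nu\in K$ will be active, and at stage $\nu$ we will use $\bS_\nu$ to add a set $S_\nu$.

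To each $\nu\in K$ we attach four \emph{components} with \emph{index} $\nu$:
\begin{itemize}
\item the \emph{main} components, $\bC_\nu=\bC(S_\nu)$ and $\bA_\nu$;
\item the \emph{auxiliary} components, $\bB_\nu$ and a second copy $\bS'_\nu$ of $\bS_\nu$.
\end{itemize}
Here $\bA_\nu$ and $\bB_\nu$, as well as $\bR_\nu$, are computed in $V[g_\nu]$. To \emph{truncate} a product of components at $\lambda$ means to replace $\bA_\nu,\bB_\nu$ with $\bA_\nu^{\leq\lambda},\bB_\nu^{\leq\lambda}$. For active $\alpha$, let $\bZ_\alpha^{\leq\lambda}$ be the full product of all components with index below $\alpha$, truncated at $\lambda$ and formed in $V[g_{\rho_\alpha}]$.

\begin{defn}
Let $\alpha$ be active, let $\dot\bQ$ be a $\bW_\alpha$-name for a poset, and let $\lambda$ be the maximum of $\alpha$ and the rank of $\dot\bQ$. We call $\dot\bQ$ \emph{suitable at $\alpha$} if:
\begin{enumerate}
\item it is forced to be $\rho_\alpha$-directed closed and $\alpha$-strategically closed;
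\item for each measurable $\beta\in[\alpha,\lambda]$, $\bW_\alpha*\dot\bQ$ forces that there is a non-reflecting $S\subseteq\beta$ which $\bZ_\alpha^{\leq\lambda}$ forces to be stationary.
\end{enumerate}
\end{defn}

The iterands are as follows, where measurability refers to $V$.
\begin{enumerate}
\item[(a)] $\bQ_0=\Add(\omega,1)$.
\item[(b)] If $\alpha$ is active and not measurable, then $\bQ_\alpha=\bD_\alpha$.
\item[(c)] If $\alpha\notin K$ is active and measurable, and $\ell(\alpha)$ is suitable at $\alpha$, then $\dot\bQ_\alpha=\ell(\alpha)$.
\item[(d)] If $\alpha$ is any other active measurable cardinal, then $\bQ_\alpha=\bS_\alpha$.
\item[(e)] If $\nu\in K$, choose $X_\nu\subseteq\nu$ coding $V[g_{\nu+1}]_\nu$, and let $\bQ_{\nu+1}$ be the full product $\prod_{\xi\in X_\nu}\Add(\nu^{+\xi+1},\nu^{+\xi+3})$. This is McAloon's coding \cite{mcaloon}.
\end{enumerate}
All other stages are trivial. Except in case (c), we choose $\dot\bQ_\alpha\in V_{\alpha^*}$. Since $\ell``\kappa\subseteq V_\kappa$, every $\kappa\in K$ is indeed active.

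By the usual analysis of Easton iterations, for active $\alpha$ the poset $\bW_\alpha$ is $\alpha$-c.c.\ and has size at most $\alpha$, and the stages from $\alpha$ on form an $\alpha$-strategically closed forcing. Also $|\bW_{\rho_\alpha}|<\rho_\alpha$, and the stages from $\rho_\alpha$ on form a $\rho_\alpha$-directed closed forcing. In particular, $\rho_\alpha$ and $\alpha$ are regular in $V[g_\alpha]$. For $\nu\in K$, the stages after $\nu$ form a $\nu^+$-directed closed forcing.

Let $W=V[g]$. For a set $J\in V$ of components, let $\bH^J$ be their product in $W$, with supports bounded in $\Theta$, and let $\bP^J=\bW*\dot\bH^J$. We write $\bH$ and $\bP$ when $J$ is the set of main components, and $\bH^+$ and $\bP^+$ when $J$ is the set of all components. The model of Theorem \ref{main} is $V[G]$, where $G\subseteq\bP$ is generic. The auxiliary components appear only in the proofs.

Call a condition of $\bP^J$ \emph{canonical} if its components are given by a sequence in $V$, the components with index $\nu$ being $\bW_\nu$-names. We also require that when $\bC_\nu\in J$, the entry at stage $\nu$ and the entry for $\bC_\nu$ together name an element of $\bD_\nu$. We regard the entry for $\bA_\nu$ as a $\nu$-sequence of $\bW_\nu$-names for conditions in $\bB_\nu$.

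\begin{lemma}\label{canonical}
The canonical conditions are dense in $\bP^J$.
\end{lemma}

\begin{proof}
Let $(w,\dot h)$ be a condition, and extend $w$ to decide a bound $\eta<\Theta$ for the support of $\dot h$. Each entry of $\dot h$ with index $\nu$ is forced to belong to $V[g_\nu]$. We go through the $\nu\in K\cap\eta$ in increasing order. At step $\nu$ we change the current condition only at stages ${\geq}\nu$, to names which are forced outright to be stronger. We do so in such a way that $\bW_\nu$ forces the new tail to decide the entries of $\dot h$ with index $\nu$.

At limit steps and at the end we take lower bounds. These exist because the entry at a stage $\alpha$ is changed at most $|K\cap(\alpha+1)|$ times, and the iterand there is closed under sequences of that length. Supports remain Easton, because fewer than $\alpha$ steps act below any inaccessible $\alpha\leq\Theta$. Finally, for each $\nu$ in the support with $\bC_\nu\in J$, we extend the entry at stage $\nu$ by zeros and add its last point to the entry for $\bC_\nu$.
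\end{proof}

From now on, all conditions are canonical. A \emph{cut} is an inaccessible $\gamma<\Theta$ such that $\dot\bQ_\beta\in V_\gamma$ for all $\beta<\gamma$, and which is either in $K$ or not Mahlo. All members of $K$ and all the cardinals $\rho_\alpha$ are cuts. For a cut $\gamma$, let $\bP^J_\gamma$ be $\bW_{\gamma+1}$ followed by the product of the components in $J$ with index ${\leq}\gamma$, truncated at $\gamma$. We write $G_\gamma$ for the restriction of $G$ to $\bP_\gamma$.

Let $\bT^J_\gamma$ consist of the remaining parts of conditions, ordered entrywise by the term order. That is, each entry must be forced outright to be stronger. Here we use the order of $\bD_\nu$ at stage $\nu$ when $\bC_\nu\in J$, the order $\leq_0$ for $\bB_\nu$, and the order $\leq_0$ at \emph{every} $x<\nu$ for $\bA_\nu$.

\begin{lemma}\label{factor}
Let $\gamma$ be a cut. Then $\bP^J_\gamma$ has a dense subset of size at most $\gamma$, $\bT^J_\gamma$ is $(\gamma+1)$-strategically closed, and $(l,t)\mapsto l\cup t$ is a projection of $\bP^J_\gamma\times\bT^J_\gamma$ to $\bP^J$. Hence every $\gamma$-sequence of ordinals added by $\bP^J$ is added by $\bP^J_\gamma$.
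\end{lemma}

\begin{proof}
The size is computed by counting names, using \ref{basic}(1). Each factor of $\bT^J_\gamma$ is the term forcing of a poset which is forced to be $(\gamma+1)$-strategically closed, and the permitted supports are closed under unions of size $\gamma$.

The map is order preserving. Suppose $q\leq l\cup t$. As in \ref{basic}(2), replace each entry of $q$ outside $\bP^J_\gamma$ by a name for that entry if it extends the corresponding entry of $t$, and for the entry of $t$ otherwise. This gives $t'\leq t$. If $l'$ is the restriction of $q$ to $\bP^J_\gamma$, then $l'\leq l$ and $l'\cup t'$ is equivalent to $q$. For $\bA_\nu$, note that $q$ forces the old and new entries to be equivalent at all sufficiently large $x<\nu$. The last assertion follows from \ref{easton}.
\end{proof}

Since the cuts are cofinal in $\Theta$, it follows that $\Theta$ is inaccessible in every extension by one of the posets $\bP^J$.

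\subsection{HOD and the mantle}

\begin{lemma}\label{witness}
Let $\beta<\Theta$ be measurable in $V$. Let $J$ be the set of all components if $\beta\notin K$, and of all components except $\bC_\beta$ if $\beta\in K$. In $W$ there is a non-reflecting $S\subseteq\beta$ which $\bH^J$ forces to be stationary.
\end{lemma}

\begin{proof}
By \ref{factor}, it suffices to check stationarity in the extension by $\bP^J_\gamma$, for some cut $\gamma\geq\beta$.

Suppose first that stage $\beta$ falls under case (d), and let $S$ be the set added there. Take $\gamma=\beta$ if $\beta\in K$, and $\gamma=\beta^*$ otherwise. Then $\bP^J_\gamma\cong\bX*\dot\bS_\beta$, where $\bX$ is $\bW_\beta*\dot\bZ_\beta^{\leq\beta}$, followed by $\bS'_\beta$ if $\beta\in K$. The poset $\bX$ is a projection of $\bP^+$, and hence of $\bP^+_\rho\times\bT^+_\rho$ for the cut $\rho=\rho_\beta$. Now apply \ref{stat} with $\bX_0=\bW_\beta$.

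Otherwise, there is a stage $\alpha\leq\beta$ of type (c) such that $\beta\leq\lambda$, where $\lambda$ is the maximum of $\alpha$ and the rank of $\ell(\alpha)$. Indeed, if $\beta$ is active we take $\alpha=\beta$, and only a stage of type (c) can make $\beta$ inactive. There is no active stage in $(\alpha,\lambda^*]$. So $\lambda^*$ is a cut, $\beta\notin K$, and
\[
\bP^+_{\lambda^*}\cong\bW_\alpha*(\ell(\alpha)\times\dot\bZ_\alpha^{\leq\lambda}).
\]
The conclusion now follows from the suitability of $\ell(\alpha)$.
\end{proof}

\begin{lemma}\label{hod}
$\HOD^N=W_\Theta$, and $W_\Theta$ is contained in the mantle of $N$.
\end{lemma}

\begin{proof}
By \ref{nr}(2) and \ref{basic}(5), the main components are cone homogeneous, and hence so is $\bH$. Thus $\HOD^N\subseteq W$.

Let $\nu\in K$. GCH holds above $\nu$ in $V[g_{\nu+1}]$. So by Easton's theorem, $V[g_{\nu+2}]$ satisfies
\[
X_\nu=\{\xi<\nu\mid2^{\nu^{+\xi+1}}=\nu^{+\xi+3}\}.
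\]
The model $V[G_{\nu^*}]$ is an extension of $V[g_{\nu+2}]$ by a forcing of size at most $\nu$, and it has the same $\nu^*$-sequences of ordinals as $V[G]$. So the same formula defines $X_\nu$ in $N$. Since $X_\nu$ codes $V[g_{\nu+1}]_\nu=W_\nu$, we have $W_\Theta\subseteq\HOD^N$.

If $N$ is a set generic extension of $N'$, then the two models have the same cardinals and the same continuum function above some point. So $X_\nu\in N'$ for all sufficiently large $\nu\in K$, and $W_\Theta\subseteq N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $N'$ be $\HOD^N$ or the mantle of $N$, and suppose $\beta$ is measurable in $N'$. By \ref{hod}, $W_\Theta\subseteq N'$. The forcing $\bP$ consists of $\Add(\omega,1)$ followed by a countably closed forcing, so $\beta$ is measurable in $V$ by the remark after \ref{gap}. Let $S\in W_\Theta$ be given by \ref{witness}. Then $S\in N'$, and it is non-reflecting there.

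If $\beta\notin K$, then $S$ is stationary in $N$. If $\beta\in K$, let $N_\beta$ be the $\Theta$-th level of the extension of $W$ by all main components except $\bC_\beta$. Then $S$ is stationary in $N_\beta$. Also $N'\subseteq N_\beta$, because $W_\Theta\subseteq N_\beta$ and $N$ is a generic extension of $N_\beta$ by $\bC_\beta$. In both cases $S$ is stationary in $N'$, which is a contradiction.
\end{proof}

The same argument shows that every measurable cardinal of $N$ belongs to $K$.

\subsection{Strong compactness}

It remains to show that each $\kappa\in K$ is strongly compact in $N$. We fix $\kappa$, write $\rho=\rho_\kappa$, and verify the hypotheses of \ref{criterion} in $V[G]$ for the posets $\bB_\kappa$ and $\bS_\kappa$.

\begin{lemma}\label{pointwise}
In $V[G]$, the poset $\bB_\kappa$ adds no $\kappa$-sequences of ordinals, and the generic filter added for $\bA_\kappa$ is pointwise generic.
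\end{lemma}

\begin{proof}
If $J$ consists of the main components and $\bB_\kappa$, then $\bP^J_\kappa=\bP_\kappa$. So the first assertion follows from \ref{factor}.

For the second, let $\langle\dot E_x\mid x<\kappa\rangle$ be $\bP$-names for dense open subsets of $\bB_\kappa$, and let $l_0\cup t_0$ be a condition, decomposed at the cut $\kappa$. For $t\in\bT_\kappa$, let $t[x]$ be the $x$-th member of its entry for $\bA_\kappa$. This is a $\bW_\kappa$-name for a condition in $\bB_\kappa$. We play the game of length $\kappa+1$ on $\bT_\kappa$ below $t_0$, with Even using a winning strategy. Label the odd stages with all pairs $(l,x)$, where $l$ ranges over a dense subset of $\bP_\kappa$ of size $\kappa$ and $x<\kappa$.

Consider a stage with label $(l,x)$ and previous move $t$. There are $(l',t')\leq(l,t)$ and a $\bW_\kappa$-name $\dot b$ such that
\[
l'\cup t'\Vdash\dot b\in\dot E_x\text{ and }\dot b\leq t[x].
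\]
By \ref{basic}(2), we may assume that $\dot b\leq_0t[x]$ is forced outright. Let $t''$ be obtained from $t'$ by replacing $t'[x]$ with $\dot b$. Then $t''\leq t$ in $\bT_\kappa$. Moreover, $l'\cup t''$ is equivalent to $l'\cup t'$ in $\bP$, because the order of $\bA_\kappa$ is insensitive to a single value. Odd plays $t''$.

Let $t^*$ be Even's last move. At the stage just described we have ensured that $l'\cup t^*\Vdash t^*[x]\in\dot E_x$. For fixed $x$, these conditions $l'$ are dense in $\bP_\kappa$. So $l_0\cup t^*$ forces that $t^*[x]\in\dot E_x$ for all $x<\kappa$. It also forces that $\langle t^*[x]\mid x<\kappa\rangle$ belongs to the generic filter for $\bA_\kappa$.
\end{proof}

We will lift two embeddings, and one lemma covers both. Let $\gamma$ be either $\kappa$ or $\mu^*$ for some $\mu\in K$ above $\kappa$. Then
\[
\bP_\gamma\cong\bW_\kappa*(\dot\bL\times\dot\bU).
\]
Here $\bL$ is the product of the main components with index below $\kappa$, truncated at $\gamma$. It belongs to $V[g_\rho]$, since the later stages add no sequences of length less than $\rho$. The poset $\bU$ consists of the stages of $\bW$ in $[\kappa,\gamma]$, followed by the product of the main components with index in $[\kappa,\gamma]$, truncated at $\gamma$.

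We can write $\bU\cong\bS_\kappa*(\dot\bC_\kappa\times\dot\bU')$, where $\bU'$ is $\kappa$-directed closed in $V[g_{\kappa+1}]$. Indeed, $\bU'$ consists of stages after $\kappa$, posets $\bC_\nu$ with $\nu>\kappa$, and posets $\bA_\nu^{\leq\gamma}$ with $\nu\geq\kappa$. Each of these is $\kappa$-directed closed in the model where it is defined, and the later stages of $\bW$ add no sequences of length less than $\kappa$. We identify $\bU$ with its dense subset $\bD_\kappa*\dot\bU'$, so that $\bU$ is $\kappa$-directed closed in $V[g_\kappa]$. If $\gamma=\kappa$, then $\bU=\bD_\kappa$.

\begin{lemma}\label{lift}
Suppose $e:V\to M$ has critical point $\kappa$, $e(\kappa)>\gamma$ and ${}^\gamma M\subseteq M$. Suppose the iterand of $e(\bW)$ at stage $\kappa$ is $\dot\bU\times\dot\bE$, for some $\bW_\kappa$-name $\dot\bE$. Then there is a poset $\bT$, which is $\gamma^+$-strategically closed in $M$, with the following property. If $(G_\gamma*E)\times h$ is $M$-generic for $(\bP_\gamma*\dot\bE)\times\bT$, then $M[G_\gamma][E][h]$ contains an $M$-generic filter $G^*\subseteq e(\bP_\gamma)$ with $e``G_\gamma\subseteq G^*$. If $\gamma=\kappa$, then $\bT$ has size at most $e(\kappa)$ in $M$.
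\end{lemma}

\begin{proof}
We treat $\bW_\kappa*\dot\bU$ and $\bW_\rho*\dot\bL$ separately.

The iteration $e(\bW)$ has no non-trivial stage in $(\kappa,\gamma]$. Indeed, by \eqref{eK} there is no coding stage in $(\kappa,e(\kappa))$, and if $\gamma=\mu^*$ then $\dot\bU\notin V_\mu$, so that no cardinal in $(\kappa,\gamma]$ is active. Hence
\[
e(\bW_\kappa*\dot\bU)\cong\bW_\kappa*(\dot\bU\times\dot\bE)*\dot\bF*e(\dot\bU),
\]
where $\dot\bF$ is forced to be $\gamma^+$-strategically closed. Fix a set of at most $\gamma$ many $\bW_\kappa$-names which represent all conditions of $\bU$. The restriction of $e$ to this set is in $M$. In an extension of $M$ by $e(\bW_\kappa)$, consider the values of the names $e(\dot q)$, where $\dot q$ is in this set and its value lies in the generic filter for $\bU$. Since $e$ fixes each condition of $\bW_\kappa$, these values form a directed subset of $e(\bU)$ of size at most $\gamma<e(\kappa)$. Let $\dot m$ name a lower bound. Let $\bT_1$ be the term forcing, over $\bW_\kappa*(\dot\bU\times\dot\bE)$, for the part of $\dot\bF*e(\dot\bU)$ below $(1,\dot m)$. From $g_\kappa$, the generic filter for $\bU$, $E$ and a generic filter for $\bT_1$, we obtain an $M$-generic filter for $e(\bW_\kappa*\dot\bU)$. It contains the image under $e$ of the generic filter for $\bW_\kappa*\dot\bU$.

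Next, $e(\bW_\rho*\dot\bL)=\bW_\rho*e(\dot\bL)$, and $e(\bL)$ is the product of the posets $\bC_\nu$ and $(e(\bB_\nu^{\leq\gamma}))^\nu/\bd$ for $\nu\in K\cap\kappa$. For each such $\nu$, let $\dot t_\nu$ be a $\bW_\nu$-name for the condition given by \ref{master}. Let $\bT_2$ be the full product, over $\nu\in K\cap\kappa$ and $x<\nu$, of the term forcing for the conditions $t\leq_0\dot t_\nu$ of $e(\bB_\nu^{\leq\gamma})$ with support above $\gamma$, ordered by $\leq_0$. This is $\gamma^+$-closed in $M$. As in \ref{factor}, the union map is a projection of $(\bW_\rho*\dot\bL)\times\bT_2$ to the part of $\bW_\rho*e(\dot\bL)$ below the condition $t^\dagger$ which has $\dot t_\nu$ at each place $(\nu,x)$. Since $e$ acts entrywise on the conditions $p$ of $\bW_\rho*\dot\bL$, Lemma \ref{master} gives $p\cup t^\dagger\leq e(p)$. So the resulting generic filter contains the image under $e$ of the generic filter for $\bW_\rho*\dot\bL$.

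Let $\bT=\bT_1\times\bT_2$. Write $\bW_{[\rho,\kappa)}$ for the stages of $\bW$ in $[\rho,\kappa)$. Over $M[g_\rho]$, the two filters we have constructed lie in mutually generic extensions, namely those by
\[
(\bW_{[\rho,\kappa)}*(\dot\bU\times\dot\bE))\times\bT_1\qquad\text{and}\qquad\bL\times\bT_2.
\]
So they are mutually generic over $M[g_\rho]$, and together they form the required $G^*$. If $\gamma=\kappa$, each term forcing above consists of names, over a poset of size at most $\kappa$, for elements of a poset of size at most $e(\kappa)$. So $|\bT|\leq e(\kappa)^\kappa=e(\kappa)$ in $M$.
\end{proof}

\begin{lemma}\label{measure}
In $V[G]$ there are an ultrapower $i:V[G]\to M'$ by a normal measure on $\kappa$ and an $M'$-generic filter on $i(\bS_\kappa)$.
\end{lemma}

\begin{proof}
Let $i:V\to M$ be the ultrapower by a normal measure on $\kappa$ such that $\kappa$ is not measurable in $M$. By case (b), the iterand of $i(\bW)$ at stage $\kappa$ is $\bD_\kappa$. So \ref{lift} applies with $\gamma=\kappa$ and $\bE$ trivial, and gives a poset $\bT$.

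The term forcing $T(\dot\bS_\kappa)$ over $\bW_\kappa$ is $\kappa$-strategically closed, and it has size $\kappa$ because $\bW_\kappa$ is $\kappa$-c.c. So in $M$ the poset $\bT\times i(T(\dot\bS_\kappa))$ is $\kappa^+$-strategically closed and has size $i(\kappa)$. By GCH, $M$ has only $|i(\kappa^+)|=\kappa^+$ subsets of it. By \ref{diag}, there is an $M$-generic filter $h\times h'\in V$ on this poset. As $G_\kappa$ is $V$-generic, $G_\kappa\times h\times h'$ is $M$-generic.

By \ref{lift}, $i$ lifts within $V[G_\kappa]$ to $i:V[G_\kappa]\to M[G^*]$, and the lift is again an ultrapower by a normal measure. Evaluating the names in $h'$ by $i(g_\kappa)$ gives a filter $s\subseteq i(\bS_\kappa)$ which is generic over $M[G_\kappa][h]$, and hence over $M[G^*]$.

By \ref{factor}, the quotient $\bP/G_\kappa$ adds no $\kappa$-sequences of ordinals. So by \ref{transfer}, $i$ lifts to $i:V[G]\to M'$. By elementarity, $M'$ and $M[G^*]$ have the same subsets of $i(\kappa)$. Hence $s$ is $M'$-generic.
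\end{proof}

\begin{lemma}\label{generic}
Let $\kappa\leq\theta<\Theta$. Over $V[G]$, the poset $\bB_\kappa\times\bS_\kappa$ forces that there is a fine $V[G]$-measure on $\pkt$.
\end{lemma}

\begin{proof}
Pick $\mu\in K$ above $\theta$, and let $\gamma=\mu^*$. In $V[g_\kappa]$, let
\[
\bE=\bR_\kappa^{\leq\gamma}\times\bS'_\kappa.
\]
Choose a name $\dot\bQ\in V_\gamma$ for $\bU\times\bE$, and let $\lambda\in(\mu,\gamma)$ be its rank. We claim that $\dot\bQ$ is suitable at $\kappa$.

The closure requirements hold because $\bU$ and $\bR_\kappa^{\leq\gamma}$ are $\kappa$-directed closed, while $\bS'_\kappa$ is $\rho$-directed closed and $\kappa$-strategically closed. Note that
\[
\bP'=\bW_\kappa*(\dot\bU\times\dot\bE\times\dot\bZ_\kappa^{\leq\lambda})
\]
is a projection of $\bP^+$, by \ref{basic}(4). Let $\beta\in[\kappa,\lambda]$ be measurable, so that $\beta\leq\mu$. There are three cases.

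If $\beta\notin K$, take the set $S\in W$ given by \ref{witness}. It belongs to $V[g_\gamma]$ and is non-reflecting there. The rest of $\bP'$ after $\bW_\gamma$ is a projection of $\bH^+$, and so it forces that $S$ is stationary.

If $\beta=\kappa$, take the set added by $\bS'_\kappa$. We have $\bP'\cong\bX*\dot\bS'_\kappa$, where $\bX$ is a projection of $\bP^+$. The set is stationary by \ref{stat}, applied with $\bX_0=\bW_\kappa$ and the factorisation of $\bP^+$ at the cut $\rho$.

If $\beta\in K$ and $\beta>\kappa$, take the set added at coordinate $\beta$ of $\bR_\kappa^{\leq\gamma}$. This coordinate belongs to no memory. So $\bP'\cong\bX*\dot\bS(\beta,\kappa^*)$, where $\bX$ is obtained by omitting that coordinate, and the last poset is computed in the extension by $\bX_0=\bW_\kappa*(\dot\bB_\kappa\rest\mem(\beta))$. By \ref{basic}, $\kappa^*$ and $\beta$ are regular in that extension. The set is stationary by \ref{stat}, applied with the factorisation of $\bP^+$ at the cut $\kappa^*$. This proves the claim.

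Now let $j:V\to M$ be a $\gamma$-supercompactness embedding with critical point $\kappa$ and $j(\ell)(\kappa)=\dot\bQ$. In $M$, the cardinal $\kappa$ is active and measurable, and $\kappa\notin j(K)$. Since $V_\gamma\subseteq M$ and $j(K)\cap\kappa=K\cap\kappa$, the name $\dot\bQ$ is suitable at $\kappa$ in $M$ as well. So by case (c), it is the iterand of $j(\bW)$ at stage $\kappa$. Let $\bT$ be given by \ref{lift}. As ${}^\gamma M\subseteq M$, the poset $\bT$ is $(\gamma+1)$-strategically closed in $V$.

Forcing with $\bB_\kappa\times\bS_\kappa$ over $V[G]$ adds a filter $E\subseteq\bE$ which is generic over $V[G_\gamma]$. Let $h\subseteq\bT$ be generic over $V[G_\gamma][E]$. In $V[G_\gamma][E][h]$, the embedding $j$ lifts to $V[G_\gamma]$, and
\[
\mathcal U=\{X\in V[G_\gamma]\mid X\subseteq(\pkt)^{V[G_\gamma]}\text{ and }j``\theta\in j(X)\}
\]
is a fine $V[G_\gamma]$-measure on $\pkt$. The poset $\bP_\gamma*\dot\bE$ has size less than $\gamma$, and $\mathcal U$ is a subset of a set of size less than $\gamma$ in $V[G_\gamma]$. By \ref{easton}, $\mathcal U\in V[G_\gamma][E]$. Finally, $V[G]$ and $V[G_\gamma]$ have the same $\gamma$-sequences of ordinals, so $\mathcal U$ is a fine $V[G]$-measure.
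\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By \ref{pointwise}, \ref{measure} and \ref{generic}, the hypotheses of \ref{criterion} hold in $V[G]$ for every $\theta\in[\kappa,\Theta)$. So $\kappa$ is strongly compact in $N$. We have already seen that $N$ has no measurable cardinals outside $K$.
\end{proof}

\section{Consequences and questions}

Theorem \ref{main} is not affected much by allowing a parameter.

\begin{cor}
In $N$, for every set of ordinals $x$, the model $\HOD_x$ has only set many measurable cardinals.
\end{cor}

\begin{proof}
Choose a cut $\gamma$ with $x\in V[G_\gamma]$, and let $W'$ be the extension of $W$ by the main components with index at most $\gamma$. The product of the other main components is cone homogeneous, so $W_\Theta\subseteq\HOD_x^N\subseteq W'$. By \ref{witness}, every $\beta\in(\gamma,\Theta)$ which is measurable in $V$ has a non-reflecting subset in $W_\Theta$ which is stationary in $W'$. We conclude as in the proof of Theorem \ref{main}(1).
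\end{proof}

We recall two theorems of Goldberg \cite{goldberg}. First, if $\kappa$ is strongly compact, then either all sufficiently large regular cardinals are measurable in $\HOD$, or the $\HOD$ hypothesis holds and $\HOD$ has the $\kappa$-cover property. The model $N$ is therefore on the second side of this dichotomy. So covering alone does not bring any measurable cardinals into $\HOD$.

Second, if $\kappa$ is supercompact and the $\HOD$ hypothesis holds, then $\kappa$ is supercompact in an inner model $M\supseteq\HOD$ such that ${}^{<\kappa}\HOD\cap M\subseteq\HOD$. Then $M$ and $\HOD$ have the same sets of rank less than $\kappa$, and so $\kappa$ is a limit of measurable cardinals of $\HOD$. Together, the two theorems show that Theorem \ref{main}(1) is incompatible with even one supercompact cardinal.

In the other direction, Gitik and Hamkins showed that below a measurable cardinal there are many cardinals which are weakly compact, and even ineffable, in any given inner model (see \cite{cfh}). So the $\HOD$ of our model necessarily has a proper class of ineffable cardinals.

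No inaccessible cardinal of $N$ is a limit of strongly compact cardinals, and the definition of $\bW$ uses this in the choice of the cofinalities $\rho_\alpha$.

\begin{qst}
Can there be a measurable limit of strongly compact cardinals while $\HOD$ has no measurable cardinal?
\end{qst}

Our construction starts from supercompact cardinals, and we have not determined the exact consistency strength of its conclusion.

\begin{qst}
Can the conclusion of Theorem \ref{main} be obtained from a proper class of strongly compact cardinals alone?
\end{qst}

\end{document}
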